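\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\Zb{{\mathbb{Z}}}
\def\D{{\mathcal{D}}}
\def\F{{\mathcal{F}}}
\def\OO{{\mathcal{O}}}
\def\U{{\mathcal{U}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Endomorphisms preserving the UHF-subalgebra]
{On Endomorphisms of the Cuntz Algebra and Product Type Automorphisms
of its UHF-Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hayashi, Hong and Szyma\'nski found an endomorphism $\lambda_u$ of $\OO_2$
which maps the core $\F_2$ into itself, with finite dimensional relative
commutant, and which agrees on $\F_2$ with no $\lambda_v$, $v\in\F_2$. We give
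a short direct proof of their theorem, valid for every $\OO_n$,
$2\leq n<\infty$. On $\F_n$, our endomorphism is a direct sum of product type
automorphisms. Separately, we give short proofs of their decomposability
criterion and factorization theorems.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The aim of this note is a simple proof of the main result of \cite{HHS}, the
negative solution of a problem from \cite{CRS} on endomorphisms of the Cuntz
algebra. The proof consists in writing down an endomorphism whose restriction
to the core UHF-subalgebra has a closed formula, and reading off the relative
commutant from that formula.

Fix $2\leq n<\infty$. Let $S_1,\ldots,S_n$ be the generating isometries of the
Cuntz algebra $\OO_n$, so that $\sum_iS_iS_i^*=1$, \cite{Cun1}. For a
multi-index $\mu=(\mu_1,\ldots,\mu_k)$ we put $|\mu|=k$,
$S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. We write $\gamma$
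for the gauge action, $\gamma_z(S_i)=zS_i$, and say that $x$ has
\emph{degree} $r$ if $\gamma_z(x)=z^rx$ for all $z\in\T$. The elements of
degree $0$ form the core $\F_n$, the closed span of the $S_\mu S_\nu^*$ with
$|\mu|=|\nu|$.

The shift $\varphi(x)=\sum_iS_ixS_i^*$ commutes with $\gamma$ and satisfies
$S_ix=\varphi(x)S_i$. With $M_n=\spn\{S_iS_j^*\}$ we have
$\F_n=\bigotimes_{k\geq0}M_n$, the $k$-th factor being $\varphi^k(M_n)$. In
particular, $\F_n$ has trivial center and a unique tracial state $\tau$.
Approximation by finite tensors gives
\begin{equation}\label{central}
\lim_{k\to\infty}\|\varphi^k(a)y-y\varphi^k(a)\|=0,
\qquad a\in M_n,\ y\in\F_n.
\end{equation}
The projections $P_\mu$ generate the diagonal $\D_n\subseteq\F_n$. We use the
classical fact that it is a MASA (maximal abelian subalgebra) of $\OO_n$, that
is, $\D_n'\cap\OO_n=\D_n$; see e.g.\ \cite[Section 2.5]{ACR}.

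Each unitary $u\in\U(\OO_n)$ determines a unital endomorphism $\lambda_u$ with
$\lambda_u(S_i)=uS_i$, \cite{Cun2}. If $T_1,\ldots,T_n\in\OO_n$ are isometries
with $\sum_iT_iT_i^*=1$, then $u=\sum_iT_iS_i^*$ is unitary and
$\lambda_u(S_i)=T_i$.

\medskip
For $u\in\F_n$ one has $\lambda_u(\F_n)\subseteq\F_n$. Conti, R{\o}rdam and
Szyma\'nski showed in \cite{CRS} that this inclusion may also hold with
$u\notin\F_n$. They asked whether it at least forces $\lambda_u$ to agree on
$\F_n$ with some $\lambda_v$, $v\in\U(\F_n)$. Hayashi, Hong and Szyma\'nski
gave a counterexample in $\OO_2$ with finite dimensional relative commutant,
\cite[Example 3.6]{HHS}. Theirs is the only earlier proof we know. Building on
\cite{H}, it derives a decomposability criterion from an analysis of the cocycle
$u\gamma_z(u^*)$. The relative commutant of the example is then found by
intersecting the ranges of powers of endomorphisms of three corners, and by
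excluding an off-diagonal element with a result of Matsumoto and Tomiyama.

Our proof, Theorem \ref{main} below, needs none of these steps, for two
reasons. Firstly, any $u\notin\F_n$ with $\lambda_u(\F_n)\subseteq\F_n$ and
$\lambda_u(\F_n)'\cap\OO_n\subseteq\F_n$ is already a counterexample, so no
criterion is required. Secondly, the relative commutant is immediate when
$\lambda_u|_{\F_n}$ is a direct sum of suitable product type automorphisms
fixing $\D_n$. From \cite[Section 3]{HHS} we retain the idea of letting
$\Ad u\circ\varphi$ permute projections of unequal traces. Product type
automorphisms were used earlier by Conti, \cite{C}, as examples of
automorphisms of $\F_n$ with no extension to $\OO_n$, and we tell them apart by
the usual central sequence argument for outerness.

The proof of the main theorem is entirely contained in Section 2. In Section 3
we show that the general structure theorems of \cite{HHS}, although no longer
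needed for it, have short proofs too.

\section{The relative commutant and the main theorem}

We start with one half of \cite[Proposition 4.7]{CRS}, and include its proof.

\begin{lem}\label{agree}
If $u,v\in\U(\OO_n)$ and $\lambda_u|_{\F_n}=\lambda_v|_{\F_n}$, then
$vu^*\in\lambda_u(\F_n)'\cap\OO_n$.
\end{lem}
\begin{proof}
Let $x\in\F_n$ and put $y=S_i\lambda_u(x)S_j^*=S_i\lambda_v(x)S_j^*$. Then
$\lambda_u(S_ixS_j^*)=uyu^*=vyv^*$, so this element is fixed by $\Ad(vu^*)$.
The elements $S_ixS_j^*$ span $\F_n$.
\end{proof}

\begin{thm}\label{main}
For every $n\geq2$ there is a unitary $u\in\OO_n$ such that
\begin{enumerate}
\item[(1)] $\lambda_u(\F_n)\subseteq\F_n$,
\item[(2)] $\lambda_u(\F_n)'\cap\OO_n=\lambda_u(\F_n)'\cap\F_n\cong\C^{2n-1}$,
\item[(3)] no unitary $v\in\F_n$ satisfies
$\lambda_u|_{\F_n}=\lambda_v|_{\F_n}$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $m=2n-1$, and let $V_j$, $j\in\Zb/m\Zb$, be the isometries
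$$ S_1,\ \ldots,\ S_{n-1},\ S_nS_1,\ \ldots,\ S_nS_n. $$
Then $V_j^*V_l=\delta_{jl}1$ and $\sum_jV_jV_j^*=1$, and the degrees of the
$V_j$ are not all equal. Let $\omega$ be a primitive $n$-th root of unity. The
unitaries
$$ Z=\sum_{i=1}^n\omega^iS_iS_i^*, \qquad X=\sum_{i=1}^nS_{i+1}S_i^*
\qquad (S_{n+1}:=S_1) $$
in $M_n$ satisfy $ZXZ^*=\omega X$. Put $Z_0=Z$ and $Z_j=1$ for all other
$j\in\Zb/m\Zb$, and define
\begin{equation}\label{T}
T_i=\sum_{j\in\Zb/m\Zb}V_jZ_jS_iV_{j+1}^*,\qquad i=1,\ldots,n.
\end{equation}
We have $T_i^*T_i=\sum_jV_{j+1}V_{j+1}^*=1$ and
$\sum_iT_iT_i^*=\sum_jV_jV_j^*=1$. Hence $T_i=uS_i$ for a unitary $u\in\OO_n$.

\smallskip\noindent
Ad (1). For $|\mu|=k$, multiplying out (\ref{T}) and using
$S_ix=\varphi(x)S_i$ gives
$$ \lambda_u(S_\mu)=\sum_jV_j\,Z_j\varphi(Z_{j+1})\cdots
\varphi^{k-1}(Z_{j+k-1})\,S_\mu V_{j+k}^*. $$
Let $\theta_j$ be the automorphism $\bigotimes_{k\geq0}\Ad Z_{j+k}$ of $\F_n$.
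It follows that
\begin{equation}\label{sum}
\lambda_u(x)=\sum_jV_j\theta_j(x)V_j^*
\end{equation}
for $x=S_\mu S_\nu^*$ with $|\mu|=|\nu|$, and hence for all $x\in\F_n$. Each
summand has degree $0$, which proves (1).

\smallskip\noindent
Ad (2). Let $y\in\lambda_u(\F_n)'\cap\OO_n$ and put $y_{jl}=V_j^*yV_l$. By
(\ref{sum}),
\begin{equation}\label{intertwine}
\theta_j(x)y_{jl}=y_{jl}\theta_l(x),\qquad x\in\F_n.
\end{equation}
As $Z$ is diagonal, every $\theta_j$ fixes $\D_n$ pointwise. Thus
$y_{jl}\in\D_n'\cap\OO_n\subseteq\F_n$. For $j=l$, identity (\ref{intertwine})
now says that $y_{jj}$ is central in $\F_n$, so it is a scalar. For $j\neq l$,
take $x=\varphi^k(X)$ with $k\equiv-j\pmod m$. Then $\theta_j(x)=\omega x$ and
$\theta_l(x)=x$, whence
$$ \omega\,\varphi^k(X)\,y_{jl}\,\varphi^k(X)^*=y_{jl}. $$
Letting $k\to\infty$ in this residue class, we get $\omega y_{jl}=y_{jl}$ from
(\ref{central}). So $y_{jl}=0$, and $y$ is a linear combination of the
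projections $V_jV_j^*$. These commute with $\lambda_u(\F_n)$ by (\ref{sum}).
Therefore
$$ \lambda_u(\F_n)'\cap\OO_n=\spn\{V_jV_j^*\mid j\in\Zb/m\Zb\}\subseteq\F_n. $$

\smallskip\noindent
Ad (3). Suppose such a $v$ exists. By Lemma \ref{agree} and (2) we have
$vu^*\in\F_n$, and so $u\in\F_n$. But (\ref{T}) gives
$$ V_j^*uS_1V_{j+1}=Z_jS_1. $$
Comparing degrees, we find that $V_j$ and $V_{j+1}$ have the same degree for
every $j$, a contradiction.
\end{proof}

\begin{ex}
For $n=2$ we have $(V_0,V_1,V_2)=(S_1,S_{21},S_{22})$ and
$$ u=-S_{11}S_{121}^*+S_{12}S_{221}^*+S_{211}S_{122}^*+S_{212}S_{222}^*
+S_{221}S_{11}^*+S_{222}S_{21}^*. $$
The relative commutant is $\spn\{P_1,P_{21},P_{22}\}$, the same as in
\cite[Example 3.6]{HHS}.
\end{ex}

\begin{remark}
The unitary in \cite[Example 3.6]{HHS} is a sum of words $S_\mu S_\nu^*$ with
all coefficients equal to $1$. To obtain this feature as well, exchange the
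roles of $X$ and $Z$ above. The same proof applies, with $\overline\omega$ in
place of $\omega$ and $C^*(\varphi^k(X)\mid k\geq0)$ in place of $\D_n$. The
latter subalgebra of $\F_n$ is a MASA in $\OO_n$, being the image of $\D_n$
under the automorphism $\lambda_F$, where $F\in\U(M_n)$ satisfies $FZF^*=X$.
\end{remark}

\section{The criterion and factorizations}

Throughout this section, $u\in\U(\OO_n)$ is any unitary with
$\lambda_u(\F_n)\subseteq\F_n$, and
$$ A=\lambda_u(\F_n)'\cap\OO_n,\qquad B=A\cap\F_n,\qquad
\alpha=\Ad u\circ\varphi. $$
The algebra $A$ is $\gamma$-invariant, with fixed point algebra $B$. We use two
elementary facts from \cite{CRS}. The map $\alpha$ restricts to an automorphism
of $A$, \cite[Proposition 2.3 and Lemma 2.4]{CRS}. For $g\in\U(A)$ we have
$\lambda_{gu}|_{\F_n}=\lambda_u|_{\F_n}$, \cite[Proposition 2.1]{CRS}. Thus
passing from $u$ to $gu$ leaves $A$ and $B$ unchanged and replaces $\alpha$ by
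$\Ad g\circ\alpha$.

Write $u_k=u\varphi(u)\cdots\varphi^{k-1}(u)$. By induction,
$\alpha^k=\Ad u_k\circ\varphi^k$ and
\begin{equation}\label{guk}
(gu)_k=g\alpha(g)\cdots\alpha^{k-1}(g)\,u_k,\qquad g\in\U(A).
\end{equation}
Since $\lambda_{\gamma_z(u)}=\gamma_z\lambda_u\gamma_z^{-1}$ agrees with
$\lambda_u$ on $\F_n$, Lemma \ref{agree} allows us to take $g=\gamma_z(u)u^*$.
Hence
\begin{equation}\label{cocycle}
\gamma_z(u_k)u_k^*\in A,\qquad z\in\T.
\end{equation}

Recall that an element $y\in\OO_n$ is determined by its Fourier coefficients
$\int_\T z^{-r}\gamma_z(y)\,dz$, $r\in\Zb$, and that the $r$-th of them has
degree $r$. As in \cite{H} and \cite{HHS}, degrees will be detected by the
trace:
\begin{equation}\label{scale}
\tau(xx^*)=n^{-r}\tau(x^*x)\qquad\text{if $x$ has degree $r$.}
\end{equation}
For $r\geq0$ this is the identity $\tau(yy^*)=\tau(y^*y)$ for
$y=x(S_1^*)^r\in\F_n$. For $r<0$ take adjoints.

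The next proposition was proved in \cite[Theorem 3.2 and Corollary 3.3]{HHS}
for finite dimensional $B$. We need no such hypothesis, and by proving it first
we obtain the other results as consequences.

\begin{prop}\label{incore}
Let $k\geq1$. Then $u_k\in\F_n$ if and only if $\alpha^k(B)=B$ and
$\alpha^k|_B$ preserves $\tau$.
\end{prop}
\begin{proof}
If $u_k\in\F_n$, then $\alpha^k$ commutes with $\gamma$ and preserves $\tau$,
so both conditions hold.

Conversely, assume the two conditions, and let $x$ be the $r$-th Fourier
coefficient of $u_k$. By (\ref{cocycle}), $x=au_k$ with $a\in A$. Define
positive elements $b=\alpha^{-k}(a^*a)$ and $c=\alpha^{-k}(aa^*)$ of $A$. Then
$$ x^*x=\varphi^k(b),\qquad xx^*=\alpha^k(c). $$
Both products have degree $0$. So $b\in B$ and, as $\alpha^k(B)=B$, also
$c\in B$. For $y\in B$ we have $u_k\varphi^k(y)=\alpha^k(y)u_k$, with
$\varphi^k(y)$ and $\alpha^k(y)$ of degree $0$. Hence
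$x\varphi^k(y)=\alpha^k(y)x$, and therefore
$$ \alpha^k(b)x=x\varphi^k(b)=xx^*x=\alpha^k(c)x=x\varphi^k(c). $$
Multiplication by $x^*$ on the right gives $bc=c^2$, and on the left
$b^2=bc$. Thus $b=c$, by positivity, and so $\tau(xx^*)=\tau(b)=\tau(x^*x)$.
Since $\tau$ is faithful, (\ref{scale}) forces $x=0$ unless $r=0$. That is,
$u_k\in\F_n$.
\end{proof}

The following lemma is due to Hayashi, \cite{H}. We give a shorter argument.

\begin{lem}\label{minimal}
If $\dim B<\infty$, then $\dim A<\infty$ and each minimal projection of $B$ is
minimal in $A$. In particular, each MASA of $B$ is a MASA of $A$, and $B$
contains the center of $A$.
\end{lem}
\begin{proof}
It suffices to show that $\dim eAf\leq1$ for minimal projections $e,f$ of $B$.
The space $eAf$ contains the Fourier coefficients of its elements. Let
$x\in eAf$ have norm $1$ and degree $r$. Then $x^*x\in fBf=\C f$ and
$xx^*\in eBe=\C e$, so $x^*x=f$ and $xx^*=e$. By (\ref{scale}), $r$ is
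determined by $e$ and $f$. Hence every $y\in eAf$ has degree $r$, and
$y=x(x^*y)\in x\,fBf=\C x$.
\end{proof}

We can now prove the criterion of \cite[Corollary 3.4]{HHS}.

\begin{thm}\label{criterion}
If $\dim B<\infty$, then the following are equivalent.
\begin{enumerate}
\item[(1)] $u=wv$ for some $w\in\U(A)$ and $v\in\U(\F_n)$.
\item[(2)] For every minimal central projection $p$ of $A$, there is a
$\tau$-preserving isomorphism of $pB$ onto $\alpha(p)B$.
\end{enumerate}
In particular, (1) holds whenever $\alpha|_A$ is inner.
\end{thm}
\begin{proof}
Assume (1). By Proposition \ref{incore} for $v$, the map
$\Ad w^*\circ\alpha$ restricts to a $\tau$-preserving automorphism of $B$. It
sends $p$ to $\alpha(p)$, which gives (2).

Assume (2). The given isomorphisms add up to a $\tau$-preserving automorphism
$\beta$ of $B$. Both $\alpha$ and $\beta$ embed $pB$ unitally into the full
matrix algebra $\alpha(p)A$. By Lemma \ref{minimal}, both send minimal
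projections to projections of rank one, so the two embeddings are unitarily
equivalent. Summing over $p$, we obtain $g\in\U(A)$ with
$\Ad g\circ\alpha|_B=\beta$. Then $gu\in\F_n$ by Proposition \ref{incore}.
\end{proof}

Finally, we recover \cite[Theorems 2.4, 2.8 and 2.14]{HHS} together. The use of
matrix units and of an invariant MASA follows
\cite[Lemmas 2.12 and 2.13]{HHS}.

\begin{thm}\label{factor}
If $\dim B<\infty$, then $u=wv$ with $w\in\U(A)$ and $v\in\U(\OO_n)$ such that
\begin{enumerate}
\item[(1)] $v_k\in\F_n$ for some $k\geq1$, and $u_k=Wv_k$ with $W\in\U(A)$,
\item[(2)] $\gamma_z(v)=d_zv$ for a unitary group $\{d_z\}_{z\in\T}$ in $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D$ be a MASA of $B$, hence of $A$. For each minimal central projection $p$
of $A$, choose matrix units $e^p_{rs}$ of $pA$ with $e^p_{rr}\in D$. The formula
$\beta(e^p_{rs})=e^{\alpha(p)}_{rs}$ defines an automorphism of $A$ such that
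$\beta(D)=D$ and $\beta^k=\id$ for some $k\geq1$. It agrees with $\alpha$ on
the center, so $\beta=\Ad w^*\circ\alpha|_A$ for some $w\in\U(A)$. Put
$v=w^*u$. Then (1) follows from Proposition \ref{incore}, applied to $v$, and
from (\ref{guk}).

By (\ref{cocycle}) for $v$, the unitary $d_z=\gamma_z(v)v^*$ lies in $A$.
Applying $\gamma_z$ to $v\varphi(x)v^*=\beta(x)$, $x\in D$, gives
$d_z\beta(x)d_z^*=\beta(x)$. Hence $d_z\in D'\cap A=D\subseteq B$. Moreover,
$d_{zz'}v=\gamma_{z'}(d_zv)=d_zd_{z'}v$, which proves (2).
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACR} V. Aiello, R. Conti and S. Rossi,
\emph{A hitchhiker's guide to endomorphisms and automorphisms of Cuntz
algebras}, Rend. Mat. Appl. (7) \textbf{42} (2021), 61--162.

\bibitem{C} R. Conti,
\emph{Automorphisms of the UHF algebra that do not extend to the Cuntz
algebra}, arXiv:1003.1815.

\bibitem{CRS} R. Conti, M. R{\o}rdam and W. Szyma\'nski,
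\emph{Endomorphisms of $\OO_n$ which preserve the canonical UHF-subalgebra},
J. Funct. Anal. \textbf{259} (2010), 602--617.

\bibitem{Cun1} J. Cuntz,
\emph{Simple $C^*$-algebras generated by isometries},
Commun. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Cun2} J. Cuntz,
\emph{Automorphisms of certain simple $C^*$-algebras}, in Quantum
fields--algebras, processes (L. Streit, ed.), Springer, 1980, 187--196.

\bibitem{H} T. Hayashi,
\emph{On normalizers of $C^*$-subalgebras in the Cuntz algebra $\OO_n$},
J. Operator Theory \textbf{69} (2013), 525--533.

\bibitem{HHS} T. Hayashi, J. H. Hong and W. Szyma\'nski,
\emph{On endomorphisms of the Cuntz algebra which preserve the canonical
UHF-subalgebra, II}, arXiv:1603.09044.

\end{thebibliography}

\end{document}
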